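\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{\hspace{\parindent}\bf Theorem}[section]
\newtheorem{Lemma}{\hspace{\parindent}\bf Lemma}[section]
\newtheorem{Proposition}{\hspace{\parindent}\bf Proposition}[section]
\newtheorem{Corollary}{\hspace{\parindent}\bf Corollary}[section]
\newtheorem{Definition}{\hspace{\parindent}\bf Definition}[section]

\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{\textbf{Analyticity for the fractional \\ porous medium equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the regularity of the nonnegative solutions of
$$
\left\{
\begin{array}{ll}
\dfrac{\partial u}{\partial t}+(-\Delta)^{\sigma/2}u^m=0, & \qquad x\in\R^N,\; t>0,\\[8pt]
u(x,0)=f(x), & \qquad x\in\R^N,
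\end{array}
\right.
$$
for $0<\sigma<2$, $m>m_*=(N-\sigma)_+/N$ and $f\in L^1(\R^N)$. If $\sigma\ge1$, and in particular for the half-Laplacian, they are real analytic in $(x,t)$. If $\sigma<1$ they are analytic in $t$ and of Gevrey order $1/\sigma$ in $x$, and for generic data this order cannot be lowered on any open set. All derivatives satisfy a scale invariant pointwise bound whose constant does not depend on the solution. The regularity in space holds for every $m>0$, and for bounded solutions of any sign, away from their zeros.
\end{abstract}

\section{Introduction}

We study how smooth the solutions of the Cauchy problem
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
\dfrac{\partial u}{\partial t}+(-\Delta)^{\sigma/2}(|u|^{m-1}u)=0, & \qquad x\in\R^N,\; t>0,\\[4mm]
u(x,0)=f(x), & \qquad x\in\R^N,
\end{array}
\right.
\end{equation}
become in $Q=\R^N\times(0,\infty)$. Here $0<\sigma<2$, $m>0$, $N\ge1$ and $f\in L^1(\R^N)$.

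The $L^1$ theory for $\sigma=1$ is due to de Pablo, Quir\'os, Rodr\'{\i}guez and V\'azquez. Their main result, \cite[Theorem 2.6]{PQRV1}, gives a unique solution for every integrable datum when $m>m_*=(N-\sigma)_+/N$. This solution is bounded for positive times, and it is positive and H\"older continuous if $f\ge0$, $f\not\equiv0$. They extended the theorem to all $\sigma$ in \cite{PQRV2}.

Under the same hypotheses we replace H\"older continuity by real analyticity. For $\sigma=1$ our estimate reads
$$
|\partial_t^k\partial_x^\beta u|\le C^{k+|\beta|}\,k!\,\beta!\;\frac{u}{t^k\,(t\,u^{m-1})^{|\beta|}}\qquad\mbox{in }Q,
$$
with $C=C(N,m)$. The half-Laplacian is exactly the borderline case: analyticity holds for $\sigma\ge1$ and fails in general for $\sigma<1$.

\medskip

\noindent{\sc Earlier work. } H\"older continuity goes back to Athanasopoulos and Caffarelli \cite{AC}; the singular case with changing sign is treated in \cite{PQR}. The result closest to ours is that of V\'azquez, de Pablo, Quir\'os and Rodr\'{\i}guez \cite{VPQR}. They prove that positive solutions of \eqref{eq:main} are classical, and that bounded solutions are $C^\infty$ if the power is replaced by a smooth nondegenerate function. For the Dirichlet problem with $m>1$, Bonforte, Figalli and Ros-Oton \cite{BFR} obtain $C^\infty$ regularity in $x$ and $C^{1,\alpha}$ regularity in $t$. Quantitative positivity and Harnack type estimates can be found in \cite{BV1,CDS}.

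Analytic or Gevrey regularity is known for linear and semilinear nonlocal elliptic equations \cite{AFV,Blatt,DFSS,DHW}, and by Fourier methods for semilinear dissipative equations \cite{BMS,FT}. These results do not cover \eqref{eq:main}. The equation is quasilinear, and its diffusivity $mu^{m-1}$ tends to zero or to infinity as $|x|\to\infty$. Since the operator is nonlocal, this degeneracy is felt at every point. We know of no earlier proof of spatial analyticity for \eqref{eq:main} with $m\ne1$.

\medskip

\noindent{\sc Main results. } The statements are collected in Section~\ref{s:main}. Section~\ref{s:lin} contains the one linear estimate that we need. It is obtained by freezing the diffusivity, as in \cite{VPQR}.

In Section~\ref{s:space} we bound the space derivatives by an induction on shrinking cylinders, in the manner of Morrey--Nirenberg \cite{MN} and Friedman \cite{Fr}. The nonlocal term is handled by moving one derivative onto the kernel in each of $n$ thin shells. This is a variant of the nested cut-offs of \cite{DFSS}.

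The time derivatives cannot be bounded by a local argument. In Section~\ref{s:har} we show that, when $m>m_*$, the equation is uniformly parabolic near every point after an intrinsic rescaling. This lets us run the induction in time at all points at once, in Section~\ref{s:time}.

Section~\ref{s:sharp} proves that the Gevrey order is optimal for $\sigma<1$. Section~\ref{s:com} discusses the limits of the results, and the Appendix contains three calculus lemmas.

\medskip

\noindent{\sc The linear case. } For $m=1$ we have $u(\cdot,t)=P_t*f$, where $\widehat{P_t}(\xi)=e^{-t|\xi|^\sigma}$. The threshold $\sigma=1$ and the order $1/\sigma$ can be read from this formula. We will use the standard bounds, which follow from \cite{BG} and scaling,
\begin{equation}\label{eq:kernel}
P_t(x)\asymp t\,(t^{1/\sigma}+|x|)^{-N-\sigma},\qquad
|\partial_t^k\nabla^jP_t|\le C_{j,k}\,t^{-k-j/\sigma}P_t .
\end{equation}

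\noindent{\sc Notations. } We write $L=(-\Delta)^{\sigma/2}$. Its kernel is $K(y)=c_{N,\sigma}|y|^{-N-\sigma}$ and its bilinear form is $\En$. We always put $v=|u|^{m-1}u$, and
$$
\theta=\max\{1,1/\sigma\},\qquad \langle y\rangle=(1+|y|^2)^{1/2},\qquad \omega(y)=\langle y\rangle^{-N-\sigma}.
$$
For points $X=(x,t)$ we set $|X-X'|=|x-x'|+|t-t'|^{1/\sigma}$, and H\"older continuity refers to this quantity. The backward cylinders are $Q_r(X)=B_r(x)\times(t-r^\sigma,t]$, and $Q_r=Q_r(0)$.

\section{Preliminaries and main results}\label{s:main}

We use the concept of solution of \cite{PQRV1,PQRV2}.

\begin{Definition}
A weak ($L^1$-energy) solution of Problem \eqref{eq:main} is a function $u\in C([0,\infty);L^1(\R^N))$ with $v\in L^2_{loc}((0,\infty);\dot H^{\sigma/2}(\R^N))$ and $u(\cdot,0)=f$, such that $\iint u\,\partial_t\varphi=\int\En(v,\varphi)\,dt$ for all $\varphi\in C_0^\infty(Q)$.
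\end{Definition}

Let $m>m_*$. By \cite[Theorems 2.1 and 2.2]{PQRV2}, each $f\in L^1(\R^N)$ has a unique weak solution $u(\cdot,t)=S_tf$. The maps $S_t$ form a semigroup of order preserving $L^1$-contractions, and $u$ is bounded for $t\ge\tau>0$. If $f\ge0$ and $f\not\equiv0$, then $u$ is positive and continuous in $Q$. We can then define the intrinsic length
$$
\rho(x,t)=\big(t\,u^{m-1}(x,t)\big)^{1/\sigma}.
$$

\begin{Theorem}\label{th:main}
Let $0<\sigma<2$ and $m>m_*$. There is a constant $C=C(N,\sigma,m)$ such that, for every nonnegative $f\in L^1(\R^N)$, $f\not\equiv0$, the weak solution is smooth in $Q$ and
\begin{equation}\label{eq:est}
|\partial_t^k\partial_x^\beta u(x,t)|\le C^{k+|\beta|}\,k!\,(\beta!)^{\theta}\,\frac{u(x,t)}{t^k\,\rho(x,t)^{|\beta|}}
\end{equation}
for all $(x,t)\in Q$, all $k\ge0$ and all multi-indices $\beta$. In particular, if $\sigma\ge1$ then $u$ is real analytic in $Q$.
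\end{Theorem}

For $\sigma\ge1$ the Taylor series at $(x,t)$ therefore converges in a polydisc of radius $c\rho(x,t)$ in space and $ct$ in time. The form of \eqref{eq:est} is invariant under the two-parameter scaling group of the equation. The condition $m>m_*$ is necessary for this estimate, see Section~\ref{s:com}.

\begin{Corollary}\label{cor}
Let $\sigma\ge1$ and $m>m_*$. If two nonnegative weak solutions agree at one time $T>0$ on a set of positive measure, then they have the same initial datum.
\end{Corollary}

A function $g$ has {\it Gevrey order} $\gamma\ge1$ in a ball if $|\partial^\beta g|\le A^{|\beta|+1}(\beta!)^\gamma$ there, for some $A$ and all $\beta$. Order $1$ means analyticity. The next result shows that the order $1/\sigma$ in Theorem~\ref{th:main} is exact for every $m>m_*$.

\begin{Theorem}\label{th:sharp}
Let $0<\sigma<1$, $m>m_*$ and $T>0$. Consider the data $f\ge0$ for which $S_Tf$ has Gevrey order less than $1/\sigma$ in some ball. They form a set of first category in the complete metric space $\{f\in L^1(\R^N):f\ge0\}$.
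\end{Theorem}

Applying this to all rational $T$, we see that for $\sigma<1$ the generic solution is analytic at no point of $Q$. Thus {\it all nonnegative solutions are analytic if and only if $\sigma\ge1$}.

Regularity in space is a local property. It requires no condition on $m$ or on the sign of the solution.

\begin{Theorem}\label{th:local}
Let $0<\sigma<2$ and $m>0$. Let $u$ be a bounded, locally H\"older continuous distributional solution of $\partial_tu+Lv=0$ in $Q$. Then on each compact subset of $\{u\ne0\}$ we have $|\partial_x^\beta u|\le A^{|\beta|+1}(\beta!)^\theta$, for some $A$ and all $\beta$.
\end{Theorem}

Bounded weak solutions are H\"older continuous \cite{AC,PQR}. So this applies, for every $m>0$, to the solutions with data in $L^1\cap L^\infty$ constructed in \cite{PQRV1,PQRV2}.

We will use the following case of the H\"older estimate for nonlocal equations in nondivergence form \cite{CD,SS}.

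\begin{Proposition}\label{p:holder}
Let $w$ be smooth and bounded in $\R^N\times(-1,0]$. Assume that $|\partial_tw+aLw|\le M$ in $Q_1$, where $1/\Lambda\le a(x,t)\le\Lambda$. Then $\|w\|_{C^\alpha(Q_{1/2})}\le C(\sup|w|+M)$, where $\alpha>0$ and $C$ depend only on $N$, $\sigma$ and $\Lambda$.
\end{Proposition}

\section{The linear problem}\label{s:lin}

We call $\alpha$ {\it admissible} if $0<\alpha<\min\{1,\sigma\}$ and $\alpha$ does not exceed the exponent of Proposition~\ref{p:holder} for $\Lambda=1$. For such $\alpha$ we put
$$
[z]_{r,X}=r^\alpha\sup_{X',X''\in Q_r(X)}\frac{|z(X')-z(X'')|}{|X'-X''|^\alpha},\qquad
|z|_{r,X}=\sup_{Q_r(X)}|z|+[z]_{r,X}.
$$
Both quantities increase with $r$, and $|zw|_{r,X}\le|z|_{r,X}|w|_{r,X}$. Separating the pairs of points at distance less than $r'$ from the others gives
\begin{equation}\label{eq:cover}
[z]_{r,X}\le(r/r')^\alpha\sup_{Y\in Q_r(X)}\big([z]_{r',Y}+2|z(Y)|\big),\qquad r'\le r.
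\end{equation}
By the mean value theorem, for $0<\varepsilon<1$,
\begin{equation}\label{eq:interp}
\begin{aligned}
|\partial_{x_i}w(X)|&\le\varepsilon^\alpha[\partial_{x_i}w]_{r,X}+2(\varepsilon r)^{-1}\sup_{Q_r(X)}|w|,\\
|\partial_tw(X)|&\le\varepsilon^\alpha[\partial_tw]_{r,X}+2(\varepsilon r)^{-\sigma}\sup_{Q_r(X)}|w|.
\end{aligned}
\end{equation}

\subsection{An interior estimate}

\begin{Lemma}\label{l:lin}
Let $a,z,F\in C^\alpha(\overline{Q_{4r}(X)})$, with $a\ge1/\Lambda$ and $|a|_{4r,X}\le\Lambda$. Assume that, in the sense of distributions,
$$
\partial_tz+L\big((az+F)\mathbf 1_{B_{4r}(x)}\big)=g\qquad\mbox{in }Q_{2r}(X).
$$
Then, with $C=C(N,\sigma,\alpha,\Lambda)$,
$$
[z]_{r,X}\le C\Big(\sup_{Q_{4r}(X)}|z|+|F|_{4r,X}+r^\sigma\sup_{Q_{2r}(X)}|g|\Big).
$$
\end{Lemma}

\noindent{\it Proof. } {\sc Step 1.} Let $a_0\in[1/\Lambda,\Lambda]$. Let $G$ be H\"older continuous and $g$ bounded in $\R^N\times(-\infty,0]$, both vanishing for $t\le-1$. Put $M=\|G\|_{C^\alpha}+\|g\|_\infty$. The function
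$$
w(\cdot,t)=\int_0^\infty\big(LP_{a_0s}*G(\cdot,t-s)+P_{a_0s}*g(\cdot,t-s)\big)\,ds
$$
solves $\partial_tw+a_0Lw=LG+g$. We claim that $\|w\|_{C^\alpha}\le CM$.

Use a smooth dyadic partition of unity in $s$ to write $w=\sum_{j\le j_0}w_j$, where $w_j$ is the contribution of $s\asymp2^{j\sigma}$. The kernel $LP_s=-\partial_sP_s$ and its derivatives have zero integral in $x$. Also $\int P_s|y|^\alpha dy=Cs^{\alpha/\sigma}$, because $\alpha<\sigma$. Letting the derivatives fall on the kernels and using \eqref{eq:kernel}, we get
$$
\|w_j\|_\infty+2^j\|\nabla w_j\|_\infty+2^{j\sigma}\|\partial_tw_j\|_\infty\le CM2^{j\alpha}.
$$
Hence $|w|\le CM$. For two points at distance $d$, the increment of $w$ is at most
$$
CM\sum_j2^{j\alpha}\min\{1,\,2^{-j}d+2^{-j\sigma}d^\sigma\}\le CMd^\alpha .
$$

{\sc Step 2.} By scaling we take $r=1$ and $X=0$. Let $M$ now be the sum in parentheses in the statement. Take $Y$ and $\delta$ with $Q_{8\delta}(Y)\subset Q_2$, and put $a_0=a(Y)$. Let $\zeta$ be a standard cut-off which equals $1$ in $Q_{3\delta}(Y)$ and vanishes near the side and the bottom of $Q_{4\delta}(Y)$. Set
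$$
G=-\zeta\big((a-a_0)z+F\big),\qquad \bar z=z\mathbf 1_{B_4}.
$$
Then $\partial_t\bar z+a_0L\bar z=LG+\tilde g$ in $Q_{2\delta}(Y)$, with $|\tilde g|\le C\delta^{-\sigma}M$ there. Moreover,
$$
|G|_{4\delta,Y}\le C\delta^\alpha[z]_{4\delta,Y}+CM .
$$
Let $w$ be given by Step 1, at scale $\delta$, for the sources $G$ and $\tilde g\mathbf 1_{Q_{2\delta}(Y)}$. The bounded function $\bar z-w$ solves the homogeneous equation with the constant coefficient $a_0$ in $Q_{2\delta}(Y)$. Proposition~\ref{p:holder} applies to it after a mollification and a dilation of time. Adding the bounds for $w$ and $\bar z-w$, we obtain
$$
[z]_{\delta,Y}\le C\delta^\alpha[z]_{4\delta,Y}+CM .
$$
Let $\Sigma<\infty$ be the supremum of $[z]_{\delta,Y}$ over all such pairs with $\delta\le\delta_0$. By \eqref{eq:cover} with $r'=c(\sigma)\delta$, we have $[z]_{4\delta,Y}\le C(\Sigma+M)$. Thus $\Sigma\le C\delta_0^\alpha\Sigma+CM$, and $\Sigma\le CM$ if $\delta_0$ is small. One more use of \eqref{eq:cover} ends the proof. \qed

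\subsection{Smoothness and approximation}

The local hypothesis that we will work with is the following:
\begin{equation}\label{eq:H}
\begin{array}{c}
\partial_tu+Lv=0\ \mbox{ and }\ u\ge1/\Lambda\ \mbox{ in }Q_2,\qquad |u|_{2,0}\le\Lambda,\\[2mm]
\displaystyle\int_{\R^N}|v(y,t)|\,\omega(y)\,dy\le\Lambda\quad\mbox{for }-2^\sigma<t\le0 .
\end{array}
\end{equation}
If $D$ is one of the derivatives $\partial_{x_i}$, $\partial_t$, we write, in the region where $u>0$,
\begin{equation}\label{eq:Rn}
D^nv=mu^{m-1}D^nu+R_n .
\end{equation}
Here $R_1=0$, and $R_n$ involves only derivatives of order less than $n$.

\begin{Lemma}\label{l:smooth}
$i)$ If \eqref{eq:H} holds, then $\partial_{x_i}^nu\in C^\alpha(\overline{Q_1})$ for all $i$ and $n$.

\noindent$ii)$ Let $u$ be a solution in $Q$ which lies between two positive constants and is uniformly H\"older continuous for $t\ge\tau$, for each $\tau>0$. Then all its derivatives are bounded for $t\ge\tau$, for each $\tau>0$.
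\end{Lemma}

\noindent{\it Proof. } Let $D=\partial_{x_i}$; in case $ii)$ we also allow $D=\partial_t$. Let $\Delta_h$ be the backward difference of step $h>0$ in the same variable. Assume that $D^ju\in C^\alpha$ for $j\le n$. In case $i)$ this is assumed in a cylinder larger than $Q_1$, and in case $ii)$ in each half-space $t\ge\tau$.

Put $z=\Delta_hD^nu$. Then $\Delta_hD^nv=az+F$. If $n=0$ we take $a=m\int_0^1(u-s\Delta_hu)^{m-1}ds$ and $F=0$. If $n\ge1$ we take $a=mu^{m-1}$, and \eqref{eq:Rn} gives $\|F\|_{C^\alpha}\le Ch$.

The contribution to $L\Delta_hD^nv$ from the exterior of a fixed small ball is at most $C(\sup|z|+h)$ in the concentric ball of half the radius. This is clear in case $ii)$. In case $i)$ we split $v$ by a smooth cut-off and let $\Delta_hD^n$ act on the kernel in the far part. Lemma~\ref{l:lin} now gives, in a slightly smaller domain,
$$
\|\Delta_hD^nu\|_{C^\alpha}\le C(\sup|\Delta_hD^nu|+h).
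$$
By the usual iteration on incremental quotients \cite[Lemma 5.6]{CC}, finitely many applications of this inequality give $\sup|\Delta_hD^nu|\le Ch$. One more application gives $D^{n+1}u\in C^\alpha$. In case $ii)$, the mixed derivatives are controlled by the pure ones through Plancherel's theorem and Sobolev's embedding on small cubes. \qed

We call a solution {\it regular} if it is smooth in $\R^N\times[0,\infty)$, if $\inf u>0$, and if $u$ and each of its derivatives are bounded.

\begin{Lemma}\label{l:approx}
If $m>m_*$, every nonnegative weak solution is a limit in $L^1_{loc}(Q)$ of regular solutions.
\end{Lemma}

\noindent{\it Proof. } By the contraction property we may assume that $f$ is bounded. Put $\varphi_\varepsilon(s)=(s+\varepsilon)^m-\varepsilon^m$ for $s\ge0$, and extend it to a smooth function on $\R$ with positive derivative. By \cite{VPQR}, the equation $\partial_tw+L\varphi_\varepsilon(w)=0$ has an integrable weak solution $w_\varepsilon$ with datum $f$. It satisfies $0\le w_\varepsilon\le\|f\|_\infty$ and is smooth in $Q$.

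The function $\varepsilon+w_\varepsilon$ solves our equation. By Proposition~\ref{p:holder}, applied to its $m$-th power, and by Lemma~\ref{l:smooth}, the solution $\varepsilon+w_\varepsilon(x,t+\varepsilon)$ is regular.

Bounded integrable distributional solutions are unique, and they are stable in $C([0,T];L^1_{loc})$ under locally uniform convergence of the nonlinearity \cite{TEJ}. Only the values of $\varphi_\varepsilon$ for $s\ge0$ matter here. Hence $w_\varepsilon\to u$. \qed

Regular solutions satisfy the comparison principle, since the difference of their $m$-th powers solves a linear equation $\partial_tw+aLw=cw$ with $a>0$ and $a,c$ bounded. Comparing $u$ with $\lambda u(x,\lambda^{m-1}t)$ as $\lambda\downarrow1$ gives the inequality of B\'enilan and Crandall \cite{BC},
\begin{equation}\label{eq:BC}
u+(m-1)\,t\,\partial_tu\ge0 .
\end{equation}

\section{Regularity in space}\label{s:space}

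\begin{Proposition}\label{p:space}
Let $m>0$ and assume \eqref{eq:H}. Then $|\partial_{x_i}^nu(0,0)|\le A^n(n!)^\theta$ for all $i$ and all $n\ge1$, where $A=A(N,\sigma,m,\alpha,\Lambda)$.
\end{Proposition}

\noindent{\it Proof. } Let $D=\partial_{x_i}$. For $X\in Q_1$ put
$$
d(X)=\min\{1-|x|,\,1+t\},\qquad r_n(X)=c_0\big(d(X)/n\big)^\theta .
$$
Since $\theta\ge1$ and $\theta\sigma\ge1$, we can fix $c_0=c_0(\sigma)$ so that both $4r_n$ and $(4r_n)^\sigma$ are less than $d/(4n)$. This requirement is what determines $\theta$. By Lemma~\ref{l:smooth}, the numbers
$$
U_n=\sup_{X\in Q_1}d(X)^{\theta n}|D^nu(X)|,\qquad
H_n=\sup_{X\in Q_1}d(X)^{\theta n}[D^nu]_{r_n(X),X}
$$
are finite. Put $M_0=1$ and $M_n=A^n(n!)^\theta/n^2$. We prove by induction that
\begin{equation}\label{eq:ind}
U_n+H_n\le\delta M_n,\qquad n\ge1,
\end{equation}
for a small $\delta$ and a large $A$. The constants $C$ below do not depend on $n$, $\delta$ or $A$.

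Assume \eqref{eq:ind} for the indices $1\le j<n$; there is nothing to assume if $n=1$. Fix $X\in Q_1$, and write $d=d(X)$, $r=r_n(X)$ and $\ell=d/(4n)$. Let $Y=(y,s)$ satisfy $|y-x|\le j\ell$ and $t-\ell\le s\le t$, where $1\le j\le n$. Then $d(Y)\ge d\,(1-j/(4n))$, and therefore
\begin{equation}\label{eq:weight}
d(Y)^{-\theta k}\le e^{\theta j}d^{-\theta k},\qquad 0\le k\le n.
\end{equation}

{\sc Step 1.} {\it The nonlinear term.} By \eqref{eq:cover} and \eqref{eq:weight},
$$
|D^ju|_{4r,X}\le C\delta M_jd^{-\theta j},\qquad 1\le j<n.
$$
If $\delta$ is small, Lemma~\ref{l:comp} gives
\begin{equation}\label{eq:Rbound}
|R_j|_{4r,X}\le C\delta^2M_jd^{-\theta j},\qquad 1\le j\le n .
\end{equation}
Since $X$ is arbitrary, it follows that at every $Y\in Q_1$
\begin{equation}\label{eq:vbound}
\begin{aligned}
|D^jv(Y)|&\le CM_j\,d(Y)^{-\theta j},\qquad 0\le j<n,\\
|D^nv(Y)|&\le C(U_n+\delta^2M_n)\,d(Y)^{-\theta n}.
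\end{aligned}
\end{equation}

{\sc Step 2.} {\it The exterior term.} The function $z=D^nu$ satisfies
$$
\partial_tz+L\big((mu^{m-1}z+R_n)\mathbf 1_{B_{4r}(x)}\big)=g\qquad\mbox{in }Q_{2r}(X).
$$
At each time, $g(x')$ is the pairing of $D^nv$ with $K(x'-\cdot)$ over the exterior of $B_{4r}(x)$. Put $a_0=4r$, $a_j=j\ell$ for $1\le j\le n$, and $K_j(y)=(D^jK)(x'-y)$. We integrate by parts once outside each of the spheres $|y-x|=a_j$, $j\ge1$. With $\nu$ the outer normal, this gives
\begin{align*}
g(x')={}&\sum_{j=0}^{n-1}\int_{a_j<|y-x|<a_{j+1}}K_j\,D^{n-j}v\,dy+\int_{|y-x|>a_n}K_n\,v\,dy\\
&-\sum_{j=1}^{n}\int_{|y-x|=a_j}K_{j-1}\,D^{n-j}v\;\nu_i\,dS .
\end{align*}
The formula involves derivatives of $v$ only inside $B_1$, and it is justified by mollifying $v$ in $x$.

Cauchy's estimates give $|D^jK(y)|\le C^{j+1}j!\,|y|^{-N-\sigma-j}$. Since $|x'-x|<2r$ and $j!\le j^j$, we have
$$
|K_j(y)|\le C^{j+1}\ell^{-j}|y-x|^{-N-\sigma}\qquad\mbox{for }|y-x|\ge a_j .
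$$
We now use \eqref{eq:weight} and \eqref{eq:vbound}. The term with $j=0$ is at most $Cr^{-\sigma}(U_n+\delta^2M_n)d^{-\theta n}$. For $1\le j\le n$, the two terms that contain $D^{n-j}v$ are at most
$$
C^{j}\ell^{-j-\sigma}M_{n-j}\,d^{-\theta(n-j)}\le C^jr^{-\sigma}n^jM_{n-j}\,d^{-\theta n}.
$$
For $j=n$ we have also used that $\int_{|y-x|>d/4}|v|\,|y-x|^{-N-\sigma}dy\le Cd^{-\sigma}$, which follows from \eqref{eq:H}.

We have $n!/(n-j)!\ge(n/e)^j$, and $n/(n-j)\le j+1$ if $j<n$. Hence $n^jM_{n-j}\le(C/A)^jM_n$ for $1\le j\le n$. For large $A$ we can sum in $j$, and we obtain
\begin{equation}\label{eq:gbound}
r^\sigma|g|\le C\big(U_n+(\delta^2+A^{-1})M_n\big)d^{-\theta n}\qquad\mbox{in }Q_{2r}(X).
\end{equation}

{\sc Step 3.} {\it Conclusion.} Lemma~\ref{l:lin}, together with \eqref{eq:weight}, \eqref{eq:Rbound} and \eqref{eq:gbound}, gives
$$
H_n\le C\big(U_n+(\delta^2+A^{-1})M_n\big).
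$$
On the other hand, by \eqref{eq:interp}, and using $U_0\le\Lambda$ when $n=1$,
$$
U_n\le\varepsilon^\alpha H_n+C\varepsilon^{-1}n^\theta U_{n-1}\le\varepsilon^\alpha H_n+C\varepsilon^{-1}A^{-1}M_n .
$$
Fixing $\varepsilon$ small, we get $U_n+H_n\le C_1(\delta^2+A^{-1})M_n$. This is \eqref{eq:ind} if we first choose $\delta\le1/(2C_1)$ and then $A\ge2C_1/\delta$. Since $d(0)=1$, the result follows. \qed

\noindent{\it Proof of Theorem \ref{th:local}. } Let $X$ range over a compact neighbourhood of the given set inside $\{u\ne0\}$. For a small fixed $\lambda$ and the appropriate sign, the functions $\pm u(x+\lambda y,t+\lambda^\sigma s)$ satisfy \eqref{eq:H} with common values of $\alpha$ and $\Lambda$. Proposition~\ref{p:space} bounds the pure derivatives, and Lemma~\ref{l:mixed} then bounds the mixed ones. \qed

\section{Intrinsic Harnack estimates}\label{s:har}

From now on $m>m_*$. In this section and the next, constants depend only on $N$, $\sigma$ and $m$. Given a regular solution $u$ and a point $X=(x,t)\in Q$, we define
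$$
u_X(y,s)=\frac{u\big(x+\rho(X)y,\;t(1+s)\big)}{u(X)},\qquad v_X=u_X^m .
$$
The function $u_X$ solves the same equation for $s>-1$.

\begin{Proposition}\label{p:har}
There exist $\Lambda$, an admissible $\alpha$, and $r_0>0$ with $r_0^\sigma\le1/2$, such that for every regular solution and every $X\in Q$,
$$
u_X\ge\frac1\Lambda\ \mbox{ in }Q_{r_0},\qquad |u_X|_{r_0,0}\le\Lambda,\qquad
\sup_{-1/2\le s\le0}\int_{\R^N}v_X(y,s)\,\omega(y)\,dy\le\Lambda .
$$
\end{Proposition}

Write $J(t)=\int v(y,t)\,\omega(y)\,dy$. The lower bound comes from a touching argument which is common in nonlocal problems, see \cite{Si}.

\begin{Lemma}\label{l:lower}
If $u$ is regular and $J\ge c_1>0$ in $[1/4,1]$, then $u\ge c>0$ in $B_1\times[1/2,1]$, where $c$ depends also on $c_1$.
\end{Lemma}

\noindent{\it Proof. } Take $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$. Put $\underline u=\kappa(t-1/4)\eta^{1/m}$ and $\underline v=\underline u^m$. Suppose that $\underline u$ touches $u$ for the first time at some $t\in(1/4,1]$. The contact point $x$ lies in $B_2$, so $K(x-y)\ge c\,\omega(y)$. At that point,
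$$
\kappa\ge\partial_tu=-L(v-\underline v)-L\underline v\ge c\int(v-\underline v)\,\omega-C\kappa^m\ge c\,c_1-C\kappa^m .
$$
This is impossible if $\kappa$ is small. \qed

\noindent{\it Proof of Proposition \ref{p:har}. } It is enough to bound $u_X$ above and below near the origin, and to bound the weighted integral. Indeed, $\partial_sv_X+mu_X^{m-1}Lv_X=0$, so the H\"older bound then follows from Proposition~\ref{p:holder}, applied to $v_X$ multiplied by a cut-off in $y$. For $m=1$ the required bounds follow from $u=P_t*u(\cdot,0)$, from \eqref{eq:kernel} and from the semigroup property.

Let $m\ne1$ and $X=(x_0,t_0)$. For any $R>0$, the function $u_X$ does not change if we replace $X$ by $(0,1)$ and $u$ by the regular solution
\begin{equation}\label{eq:scale}
(t_0R^{-\sigma})^{1/(m-1)}\,u(x_0+Rx,\,t_0t).
\end{equation}
We call this solution $u$ again. By Lemma~\ref{l:lower}, it suffices to choose $R$ so that
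\begin{equation}\label{eq:goal}
u\le C\ \mbox{ in }B_{1/2}\times[\tfrac12,1],\qquad J\le C\ \mbox{ in }[\tfrac12,1],\qquad J\ge c\ \mbox{ in }[\tfrac14,1].
\end{equation}
The original solution lies between two positive constants, and the factor in \eqref{eq:scale} takes all positive values. By continuity, both normalizations below can therefore be achieved.

\medskip

{\sc Case $m>1$.} Choose $R$ so that $\max_{[1/4,1]}J=1$, and let $t\in[1/4,1]$. By \eqref{eq:BC} we have $Lv\le Cv^{1/m}$. Jensen's inequality shows that $h(\tau)=P_\tau*v(x)$ satisfies $-h'\le Ch^{1/m}$. Hence $u^{m-1}(x,t)\le h(\tau)^{1-1/m}+C\tau$. For $\tau=\langle x\rangle^\sigma$ we have $P_\tau(x-y)\le C\tau\omega(y)$, so $h(\tau)\le C\tau$. We conclude that
\begin{equation}\label{eq:growth}
u^{m-1}(x,t)\le C\langle x\rangle^\sigma .
\end{equation}
It remains to bound $J$ from below. Since $J'\ge-CJ$ by \eqref{eq:BC}, it is enough to prove that $J'\le CJ$.

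By symmetry,
$$
J'=m\iint_{\{u(y)>u(x)\}}\big(v(y)-v(x)\big)\big(u^{m-1}(x)\omega(x)-u^{m-1}(y)\omega(y)\big)K(x-y)\,dx\,dy .
$$
Put $\xi=\omega(y)/\omega(x)$. The integrand is positive only if $\xi<(u(x)/u(y))^{m-1}<1$. In that case the first factor is at most $v(y)(1-\xi^{m/(m-1)})$, and the second is at most $u^{m-1}(x)\omega(x)(1-\xi)$. Therefore
$$
J'\le C\int v(y)\int u^{m-1}(x)\,\omega(x)\,(1-\xi)_+^2\,K(x-y)\,dx\,dy .
$$
Where $|x-y|\le\langle y\rangle/2$, we have $\omega(x)\le C\omega(y)$ and $|1-\xi|\le C|x-y|/\langle y\rangle$. By \eqref{eq:growth}, this part of the inner integral is at most $C\omega(y)$. Elsewhere $K(x-y)\le C\omega(y)$, and $\int u^{m-1}\omega\le CJ^{1-1/m}\le C$. Thus $J'\le CJ$, and \eqref{eq:goal} holds.

\medskip

{\sc Case $m_*<m<1$.} Put $p=1/(1-m)$ and $q=1/m$. By \eqref{eq:BC}, the function $t^{-p}u$ is nonincreasing in time. Choose $R$ so that $\int_{B_1}u(x,1)\,dx=1$.

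We begin with a local mass estimate of the type found in \cite{HP,BV1}. Let $0\le\eta\le1$ be in $C_0^\infty(B_1)$, with $\eta=1$ in $B_{3/4}$. Where $\eta=0$ we have $-L\eta=K*\eta\ge2c\,\omega$. By compactness, $-L\eta\ge c\,\omega-C\eta$ everywhere. Since $v\le1+u$, the function $I(t)=\int u\eta$ satisfies $I'\ge cJ-C(1+I)$. Integrating backwards from $I(1)\le1$, we get
$$
\sup_{[0,1]}I+\int_0^1J\,dt\le C .
$$
The monotonicity of $t^{-p}u$ then gives $J\le C$ in $[1/2,1]$.

Next we bound $u$, by combining an integration in time with this monotonicity, as in \cite{BV2}. For $1/4\le t_1<t_2\le1/2$, the function $w=\int_{t_1}^{t_2}v\,dt$ satisfies $Lw\le u(\cdot,t_1)$. Lemma~\ref{l:param} gives
$$
(t_2-t_1)\,v(\cdot,t_2)\le Cw\le C\,E_\delta*u(\cdot,t_1)+C_\delta\qquad\mbox{in }B_1 .
$$
Fix $\lambda$ with $1-m<\lambda<\min\{1,\sigma/N\}$, which is possible because $m>m_*$. Let $0<b\le1$. By Young's inequality, a bound for $u(\cdot,t_1)$ in $L^{1/b}(B_r)$ gives a bound for $u(\cdot,t_2)$ in $L^{1/b'}(B_{r-\delta})$, where $b'=(b-\lambda)_+/m$. Either $b'=0$, or $b-b'\ge(\lambda-1+m)/m>0$. Starting from $b=1$ and $r=3/4$, a fixed number of steps gives $u(\cdot,1/2)\le C$ in $B_{1/2}$. Monotonicity extends this bound up to $t=1$.

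It remains to prove that $J(1)\ge c$, since then $J(t)\ge t^{mp}J(1)\ge c$ in $[1/4,1]$. At $t=1$ we have $\mu:=Lv+pv^q\ge0$, by \eqref{eq:BC}. Since $1-1/q<\sigma/N$, Lemma~\ref{l:param} gives
$$
1=\|v\|_{L^q(B_1)}\le C\int_{B_2}\mu+CJ(1).
$$
So we may assume that $\int_{B_2}\mu\ge c$. For small $\kappa$, choose $\nu\in C_0^\infty(B_3)$ with $0\le\nu\le\mu$ and $\int\nu=\kappa$.

The kernel $\Phi=\int_0^\infty e^{-t}P_t\,dt$ of $(1+L)^{-1}$ belongs to $L^1\cap L^q$, again because $m>m_*$. Put
$$
\underline v=\Phi*\nu-p\,\Phi*(\Phi*\nu)^q .
$$
This function tends to zero at infinity. At a positive maximum of $\underline v-v$ we would have $v<\underline v\le\Phi*\nu$, and so
$$
0<(1+L)(\underline v-v)=\nu-\mu-v+p\big(v^q-(\Phi*\nu)^q\big)<0 .
$$
Hence $v\ge\underline v$, and $J(1)\ge c\kappa-C\kappa^q$. Since $q>1$, a small fixed $\kappa$ gives $J(1)\ge c$. \qed

\section{Joint regularity}\label{s:time}

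\subsection{Time derivatives}

\begin{Proposition}\label{p:time}
There is $A=A(N,\sigma,m)$ such that every regular solution satisfies $t^n|\partial_t^nu|\le A^nn!\,u$ in $Q$, for all $n$.
\end{Proposition}

\noindent{\it Proof. } Let $r_n=c_0n^{-1/\sigma}$ with $c_0=r_0/4$, so that $(4r_n)^\sigma\le1/(2n)$. Fix $T>0$. Taking suprema over $X\in\R^N\times(0,T]$, define
$$
U_n=\sup_X|\partial_s^nu_X(0,0)|=\sup_X\frac{t^n|\partial_t^nu(X)|}{u(X)},\qquad
H_n=\sup_X\,[\partial_s^nu_X]_{r_n,0}.
$$
These numbers are finite because $u$ is regular. With $M_n=A^nn!/n^2$, we prove by induction that $U_n+H_n\le\delta M_n$ for $n\ge1$. Assume this for the indices $1\le j<n$, and write $r=r_n$. As before, $C$ does not depend on $n$, $\delta$ or $A$.

Fix $X$. Let $Y=(y',s')\in Q_{4r}$, and let $X'$ be the corresponding point in the original variables. Then
$$
u_X(y,s)=u_X(Y)\;u_{X'}\Big(\frac{y-y'}{\lambda},\frac{s-s'}{1+s'}\Big),\qquad \lambda^\sigma=(1+s')\,u_X(Y)^{m-1}.
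$$
By Proposition~\ref{p:har}, both $u_X(Y)$ and $\lambda$ lie in $[1/C,C]$. Also $(1+s')^{-j}\le2$ for $j\le n$. Using \eqref{eq:cover} with $r'=r/C$, we get
$$
\sup_{Q_{4r}}|\partial_s^ju_X|\le CU_j\quad(0\le j\le n),\qquad
|\partial_s^ju_X|_{4r,0}\le C\delta M_j\quad(1\le j<n).
$$
By Lemma~\ref{l:comp}, the remainder in \eqref{eq:Rn} for $u_X$ satisfies $|R_n|_{4r,0}\le C\delta^2M_n$.

We evaluate \eqref{eq:Rn} at the origin. Since $X$ is arbitrary, we obtain the global bound
$$
t^n|\partial_t^nv|\le C(U_n+\delta^2M_n)\,v\qquad\mbox{in }\R^N\times(0,T].
$$
It follows that $|\partial_s^nv_X|\le C(U_n+\delta^2M_n)v_X$ for all $y\in\R^N$ and $-1/(2n)\le s\le0$.

The function $z=\partial_s^nu_X$ satisfies the equation of Lemma~\ref{l:lin} in $Q_{2r}$, with $a=mu_X^{m-1}$, $F=R_n$ and $g=K*(\mathbf 1_{\{|y|>4r\}}\partial_s^nv_X)$. By Proposition~\ref{p:har},
$$
|g|\le C(U_n+\delta^2M_n)\int_{|y|>4r}\frac{v_X(y,s)}{|y|^{N+\sigma}}\,dy\le Cr^{-\sigma}(U_n+\delta^2M_n).
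$$
Hence $H_n\le C(U_n+\delta^2M_n)$. The second inequality in \eqref{eq:interp} gives
$$
U_n\le\varepsilon^\alpha H_n+C\varepsilon^{-\sigma}nU_{n-1}\le\varepsilon^\alpha H_n+C\varepsilon^{-\sigma}A^{-1}M_n .
$$
We now choose $\varepsilon$, $\delta$ and $A$ as in Proposition~\ref{p:space}. None of them depends on $u$ or on $T$. \qed

\subsection{End of proof of Theorem \ref{th:main}}

Assume first that $u$ is regular. By Proposition~\ref{p:har}, the function $u_X(\lambda y,\lambda^\sigma s)$ with $\lambda=r_0/2$ satisfies \eqref{eq:H}, with a constant independent of $u$ and $X$. Propositions~\ref{p:space} and~\ref{p:time} give, at every point of $Q$,
\begin{equation}\label{eq:pure}
\rho^n|\partial_{x_i}^nu|\le C^n(n!)^\theta u,\qquad t^n|\partial_t^nu|\le C^nn!\,u .
\end{equation}
In particular $|\partial_s\log u_X|\le C$ for $|s|\le1/2$. So $1/C\le u_X\le C$ in $B_{r_0}\times[-1/2,1/2]$. In this set, \eqref{eq:pure} becomes
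$$
|\partial_{y_i}^nu_X|\le C^{n+1}(n!)^\theta,\qquad|\partial_s^nu_X|\le C^{n+1}n! .
$$
Lemma~\ref{l:mixed} bounds the mixed derivatives of $u_X$ at the origin, and this bound is \eqref{eq:est}.

Now let $u$ be the solution in the theorem. By Lemma~\ref{l:approx}, there are regular solutions $u_j\to u$ almost everywhere. Let $X'$ be a point of convergence. Since $0<u(X')<\infty$, the functions $u_j$ and each of their derivatives are bounded, uniformly for large $j$, in a neighbourhood of $X'$. The size of this neighbourhood depends only on $t'$ and $u(X')$, and it is locally bounded below because $u$ is positive and continuous. Hence these neighbourhoods cover $Q$. So $u_j\to u$ in $C^\infty_{loc}(Q)$, and \eqref{eq:est} passes to the limit. \qed

\noindent{\it Proof of Corollary \ref{cor}. } By analyticity in $x$, the two solutions agree in all of $\R^N$ at time $T$. By uniqueness they agree for $t\ge T$, and by analyticity in $t$ they agree for all $t>0$. Finally we let $t\to0$ in $L^1$. \qed

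\section{Solutions that are not analytic}\label{s:sharp}

We prove Theorem~\ref{th:sharp} by testing $S_Tf$ against a function that oscillates at frequency $n$. Gevrey order $\gamma$ makes the result as small as $e^{-cn^{1/\gamma}}$. On the other hand, a very small perturbation of $f$ changes it by at least $e^{-Cn^\sigma}$. To find this perturbation we apply the logarithmic convexity method \cite{AN} to the adjoint of the linearized equation.

\medskip

\noindent{\it Proof of Theorem \ref{th:sharp}. } The set in the statement is contained in a countable union of sets of the form
$$
\mathcal F=\big\{f\ge0:\ \|\partial_{x_1}^kS_Tf\|_{L^\infty(I)}\le A^{k+1}(k!)^\gamma\ \mbox{ for all }k\big\},
$$
where $I$ is an open cube and $1\le\gamma<1/\sigma$. Each $\mathcal F$ is closed, because $S_T$ is continuous in $L^1$. We show that it has empty interior. After a translation and a dilation, $I=(-1,1)^N$.

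Suppose that the interior is not empty. Then it contains a point $f_0=S_\tau f$, with $\tau>0$ and $f\not\equiv0$. Let $u$ be the solution with datum $f_0$. It is positive, bounded and smooth up to $t=0$, and Theorem~\ref{th:main} gives
\begin{equation}\label{eq:ut}
|\partial_tu|\le Cu\qquad\mbox{for }t\ge0 .
\end{equation}
In the rest of the proof the constants may depend on $f_0$, $T$ and $\mathcal F$, but not on $n$ or $\varepsilon$.

\medskip

{\sc Step 1.} {\it The test functions.} Let $\Pi_n$ be the Legendre polynomials. Fix a nonzero $\chi_0\in C_0^\infty((-1,1)^{N-1})$, omitted if $N=1$. Define
$$
\psi_n(x)=\big(\Pi_{n+2}-\Pi_n\big)(x_1)\,\chi_0(x_2,\dots,x_N)\quad\mbox{in }I,\qquad\psi_n=0\quad\mbox{outside }I.
$$
Recall that $|\Pi_n|\le1$ in $[-1,1]$, that $\int_{-1}^1\Pi_n^2=2/(2n+1)$, and that $\Pi_{n+2}-\Pi_n$ vanishes at $\pm1$ and has derivative $(2n+3)\Pi_{n+1}$. Hence $\psi_n$ is Lipschitz, and
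\begin{equation}\label{eq:psi}
|\psi_n|\le C,\qquad\|\psi_n\|_2^2\asymp\frac1n,\qquad
\En(\psi_n,\psi_n)\le\|\psi_n\|_2^{2-\sigma}\|\nabla\psi_n\|_2^\sigma\le Cn^{\sigma-1}.
\end{equation}
Moreover, $\psi_n$ is orthogonal in the variable $x_1$ to the polynomials of degree less than $n$.

By Jackson's theorem \cite[Chapter 4]{Ch}, these polynomials approximate a function $g$ uniformly in $[-1,1]$ within $(C/n)^k\|g^{(k)}\|_\infty$, for $1\le k\le n/2$. Taking $k=\lfloor cn^{1/\gamma}\rfloor$ with $c$ small, we obtain
\begin{equation}\label{eq:small}
\Big|\int\psi_n\,S_Tf\,dx\Big|\le Ce^{-cn^{1/\gamma}}\qquad\mbox{for all }f\in\mathcal F .
\end{equation}

{\sc Step 2.} {\it The adjoint problem.} Put $b=u^{1-m}/m$. Then $\partial_tu=b\,\partial_tv$, and $|\partial_tb|\le Cb$ by \eqref{eq:ut}. Consider the Hilbert spaces
$$
\mathcal H=L^2\big(b(x,0)\,dx\big),\qquad\mathcal V=\mathcal H\cap\dot H^{\sigma/2}(\R^N).
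$$
Since $\sigma<N$, truncation and mollification show that $C_0^\infty$ is dense in $\mathcal V$. We have $\int bv^2=\frac1m\int u^{m+1}<\infty$. So, for almost every $t$, the function $v$ belongs to $\mathcal V$ and
\begin{equation}\label{eq:weakV}
\int\partial_tu\,\chi+\En(v,\chi)=0\qquad\mbox{for all }\chi\in\mathcal V .
\end{equation}

We use the maximal regularity theorem for a closed symmetric form, with a bounded and uniformly positive factor in front of the time derivative \cite{ADLO}. It gives a function $\phi\in H^1(0,T;\mathcal H)\cap C([0,T];\mathcal V)$ which solves the backward problem
\begin{equation}\label{eq:adj}
\int b\,\partial_t\phi\,\chi=\En(\phi,\chi)\quad\mbox{for all }\chi\in\mathcal V,\qquad\phi(T)=\psi_n .
\end{equation}
Furthermore, $E(t)=\En(\phi,\phi)$ is absolutely continuous, with $E'=2\int b(\partial_t\phi)^2$. In particular $\iint b(\partial_t\phi)^2\le C$, by \eqref{eq:psi}.

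Let $h(t)=\int b\phi^2$. Taking $\chi=\phi$ in \eqref{eq:adj} gives $|h'-2E|\le Ch$ and $2E^2\le hE'$. Hence $(E/h)'\ge-CE/h$ as long as $h>0$. By \eqref{eq:psi}, $E/h\le Cn^\sigma$ on any interval $(t_1,T]$ where $h>0$, and so $h'\le Cn^\sigma h$ there. It follows that $h$ does not vanish in $[0,T]$, and that
$$
h(0)\ge e^{-Cn^\sigma}.
$$

Next we show that $|\phi|\le Cv$. Let $\bar\phi=\kappa e^{\kappa(T-t)}v$, with $\kappa$ large and independent of $n$. Then $\bar\phi(T)\ge|\psi_n|$. By \eqref{eq:ut} and \eqref{eq:weakV}, for $0\le\chi\in\mathcal V$,
$$
\int b\,\partial_t\bar\phi\,\chi-\En(\bar\phi,\chi)=\kappa e^{\kappa(T-t)}\int b\,(2\partial_tv-\kappa v)\chi\le0 .
$$
We subtract this from the equation for $\pm\phi$ and take $\chi=(\pm\phi-\bar\phi)_+$. Since $\En(g,g_+)\ge0$, we get $\frac{d}{dt}\int b\chi^2\ge-C\int b\chi^2$. As $\chi(T)=0$, it follows that $\chi\equiv0$.

Since $bv=u/m$, we conclude that for some constant $C_2$
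\begin{equation}\label{eq:signal}
\int f_0\,|\phi(x,0)|\,dx\ge c\,h(0)\ge e^{-C_2n^\sigma}.
\end{equation}

{\sc Step 3.} {\it The perturbation.} For small $\varepsilon>0$, the datum
$$
\tilde f=f_0\big(1+\varepsilon\,{\rm sign}\,\phi(\cdot,0)\big)
$$
belongs to $\mathcal F$. Let $\tilde u$ be its solution, and put $z=\tilde u-u$ and $w=\tilde u^m-v$. By comparison, $\tilde u$ lies between the two solutions $\lambda u(x,\lambda^{m-1}t)$, $\lambda=1\pm\varepsilon$. So \eqref{eq:ut} and Taylor's formula give
$$
|z|\le C\varepsilon u,\qquad|z-bw|\le C\varepsilon^2u\qquad\mbox{for }0\le t\le T.
$$
By Theorem~\ref{th:main} we have $|\partial_t\tilde u|\le Cu/t$, so \eqref{eq:weakV} holds for $\tilde u$ as well. Using it with $\chi=\phi$, and \eqref{eq:adj} with $\chi=w$, we find
$$
\frac d{dt}\int z\phi=\int z\,\partial_t\phi-\En(w,\phi)=\int(z-bw)\,\partial_t\phi .
$$
The integral of the right-hand side over $(0,T)$ is bounded in absolute value by
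$$
C\varepsilon^2\Big(\iint u^{m+1}\Big)^{1/2}\Big(\iint b(\partial_t\phi)^2\Big)^{1/2}\le C\varepsilon^2 .
$$
The function $\int z\phi$ is continuous at $t=0$, by dominated convergence. Therefore \eqref{eq:signal} gives
$$
\int\psi_n\,(S_T\tilde f-S_Tf_0)\,dx\ge\varepsilon e^{-C_2n^\sigma}-C\varepsilon^2 .
$$
Take $\varepsilon=e^{-2C_2n^\sigma}$. For large $n$ the right-hand side is at least $\frac12e^{-3C_2n^\sigma}$. Since $\sigma<1/\gamma$, this contradicts \eqref{eq:small}. \qed

\section{Comments and extensions}\label{s:com}

\noindent{\sc The range of $m$. } Let $0<m\le m_*$. Suppose that \eqref{eq:est} holds with $k=0$ and $|\beta|=1$, with any constant, at a time when $u>0$. Then $u^{(m-1)/\sigma}$ is Lipschitz in $x$, so $u\ge c\langle x\rangle^{-\sigma/(1-m)}$. This function is not integrable. Hence the estimate holds exactly in the range $m>m_*$ of \cite{PQRV1,PQRV2}.

For $m\le m_*$, and for solutions that change sign, we have proved only the regularity in space stated in Theorem~\ref{th:local}. We make no claim about analyticity in time in those cases.

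\medskip

\noindent{\sc Exceptional data. } In Theorem~\ref{th:sharp}, generic data cannot be replaced by all nontrivial data. For $m=(N+2-\sigma)/(N+\sigma)$, Huang \cite{Hu} found a self-similar solution whose profile is a multiple of $(R^2+|x|^2)^{-(N+\sigma)/2}$. It is analytic even when $\sigma<1$.

\medskip

\noindent{\sc More general data. } The constant in \eqref{eq:est} does not depend on the datum. We may therefore apply the estimate to $u(\cdot,\cdot+\tau)$ and let $\tau\to0$. This extends it to every positive solution which is a weak solution for $t\ge\tau$, for each $\tau>0$. Solutions whose datum is a finite nonnegative measure are included.

\section{Appendix}

The first lemma is the classical majorant estimate for a composition, see \cite{Fr}.

\begin{Lemma}\label{l:comp}
Let $u\ge1/\Lambda$ in $Q_r(X)$ and $|u|_{r,X}\le\Lambda$. There are constants $\delta_0$ and $C$, depending only on $m$ and $\Lambda$, with the following property. Let $\gamma\ge1$, $B>0$ and $\delta\le\delta_0$. If $|D^ju|_{r,X}\le\delta B^j(j!)^\gamma/j^2$ for $1\le j<n$, then the remainder in \eqref{eq:Rn} satisfies
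$$
|R_n|_{r,X}\le C\delta^2B^n(n!)^\gamma/n^2 .
$$
\end{Lemma}

\noindent{\it Proof. } By Fa\`a di Bruno's formula,
$$
R_n=n!\sum_{k=2}^n\binom mk u^{m-k}\sum_{\substack{j_1+\dots+j_k=n\\ j_i\ge1}}\ \prod_{i=1}^k\frac{D^{j_i}u}{j_i!}.
$$
We have $|\binom mku^{m-k}|_{r,X}\le C^k$ and $\prod(j_i!)^{\gamma-1}\le(n!)^{\gamma-1}$. From $\sum_{0<j<n}j^{-2}(n-j)^{-2}\le14n^{-2}$ we get, by induction on $k$, that $\sum\prod j_i^{-2}\le14^{k-1}n^{-2}$. Therefore
$$
|R_n|_{r,X}\le B^n(n!)^\gamma n^{-2}\sum_{k\ge2}(14C\delta)^k,
$$
and the result follows. \qed

\begin{Lemma}\label{l:param}
For $0<\delta\le1$ there is a function $E_\delta\ge0$, supported in $B_\delta$, such that
$$
w\le E_\delta*Lw+C_\delta\,\omega*w
$$
for every nonnegative smooth $w$ which is bounded together with its derivatives. Moreover, $E_\delta\in L^s$ whenever $1\le s<\infty$ and $1-1/s<\sigma/N$.
\end{Lemma}

\noindent{\it Proof. } Let $\Gamma$ be a fundamental solution of $L$ which is positive in $B_1$. We take $\Gamma=c|x|^{\sigma-N}$ if $N>\sigma$, $\Gamma=-c\log|x|$ if $N=\sigma=1$, and $\Gamma=c(1-|x|^{\sigma-1})$ if $N=1<\sigma$. Put $E_\delta=\eta\Gamma$, where $\eta\ge0$ is a cut-off supported in $B_\delta$ and equal to $1$ near the origin.

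The function $k=L((1-\eta)\Gamma)$ is smooth, and it equals $K*E_\delta$ outside $B_\delta$. Hence $|k|\le C_\delta\,\omega$. Finally, $w=E_\delta*Lw+k*w$. \qed

The last lemma is a Gevrey version of Browder's theorem on separate analyticity \cite{Br}.

\begin{Lemma}\label{l:mixed}
Let $\gamma_1,\dots,\gamma_d\ge1$. Assume that $|\partial_i^ng|\le A^{n+1}(n!)^{\gamma_i}$ in $(-a,a)^d$, for all $i$ and $n$. Then $g$ is smooth near the origin, and
$$
|\partial^\beta g(0)|\le C^{|\beta|+1}\prod_i(\beta_i!)^{\gamma_i},
$$
where $C$ depends only on $A$, $a$, $d$ and the $\gamma_i$.
\end{Lemma}

\noindent{\it Proof. } Let $\beta\ne0$. Put $S=\sum\gamma_i\beta_i$, $S'=S+d\max\gamma_i$ and $n_i=\lceil S'/\gamma_i\rceil$. With $\lambda=\max\{1,|\xi_1|^{1/\gamma_1},\dots,|\xi_d|^{1/\gamma_d}\}$, we have
$$
(1+|\xi|)^d|\xi^\beta|\le C\lambda^{S'}\le C\Big(1+\sum_i|\xi_i|^{n_i}\Big).
$$
By \cite[Theorem 1.4.2]{Ho}, there is a product cut-off $\chi$, supported in the cube and equal to $1$ in $(-a/2,a/2)^d$, with $|\partial_i^k\chi|\le(Cn_i)^k$ for $k\le n_i$. The Cauchy--Schwarz inequality, Plancherel's theorem and Leibniz's rule give
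$$
\|\partial^\beta(\chi g)\|_\infty\le C\|\chi g\|_2+C\sum_i\|\partial_i^{n_i}(\chi g)\|_2\le\sum_iC^{n_i}n_i^{\gamma_in_i}\le C^SS^S .
$$
By the convexity of $x\log x$, we have $S^S\le d^S\prod(\gamma_i\beta_i)^{\gamma_i\beta_i}\le C^{|\beta|}\prod(\beta_i!)^{\gamma_i}$. \qed

\end{document}
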